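\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A sharp form of the Inertia Conjecture for Alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H30 (Primary) 11S15, 14G17, 14H10 (Secondary)}
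\keywords{Galois cover, Inertia Conjecture, upper jump, exact differential}

\begin{abstract}
For every odd prime $p$ and every $d\geq 5$ with $p\leq d<2p$, we determine all the pairs (inertia group, upper jump) that occur for $A_d$-Galois \'etale covers of the affine line in characteristic $p$. The standard necessary conditions are sufficient, apart from an obstruction in genus zero and three sporadic cases. This gives the Inertia Conjecture for these groups, with the least genus for each inertia group. For $d\geq 2p$ and any inertia group whose wild part is generated by a $p$-cycle, we realize every possible upper jump with at most one exception.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of odd characteristic $p$. By Raynaud's theorem \cite{Ray}, the Galois groups of the connected \'etale covers of $\A^1_k$ are the quasi $p$-groups, that is, the finite groups generated by their $p$-subgroups. Abhyankar also predicted which inertia groups appear above $\infty$.

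\begin{conj}[IC, {\cite[Section 16]{Ab01}}]
Let $G$ be a finite group and let $I=P\rtimes\mathbb{Z}/m$ be a subgroup, where $p\nmid m$ and $P$ is a $p$-group whose conjugates generate $G$. Then $I$ is an inertia group above $\infty$ of a connected $G$-Galois \'etale cover of $\A^1$.
\end{conj}

See \cite{HOPS} for a survey. Bouw and Pries \cite{BP} proved the IC for $A_p$. When $p\equiv2\pmod 3$, Muskat and Pries \cite{MP} proved it for $A_{p+2}$, and Das \cite[Theorem 1.3]{Das} proved it for $A_{p+1}$, $A_{p+3}$, $A_{p+4}$, and also for $A_{p+5}$ if $4\nmid p+1$ and $p\geq17$. For purely wild inertia see \cite{DK}.

A finer problem is to prescribe the ramification filtration along with the inertia group. When $|P|=p$, the filtration is given by a single rational number $\sigma$, the upper jump. Pries \cite{Pr} showed that all large $\sigma\in\mathbb{Z}\setminus p\mathbb{Z}$ occur when $I$ is a Sylow subgroup of order $p$. Muskat and Pries \cite{MP} showed that all but finitely many possible $\sigma$ occur for $A_{p+t}$ when $2\leq t<p$ and $(p-1,t+1)=1$. Particular covers with small $\sigma$ appear in \cite{Ab92,Bo,BP,SWZ}. In this paper we solve the finer problem for all $A_d$ with $p\leq d<2p$.

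Let $d\geq\max(5,p)$, let $\tau=(1,\dots,p)$, and let $\theta\in S_p$ be a $(p-1)$-cycle normalizing $\langle\tau\rangle$. The candidates for inertia groups with wild part $\langle\tau\rangle$ are
\begin{equation}\label{eq_I}
I=\langle\tau\rangle\rtimes\langle\theta^i\kappa\rangle\subset A_d,
\end{equation}
where $\kappa$ is a permutation of $\{p+1,\dots,d\}$ of order prime to $p$. For $d<2p$ there are no other candidates, up to conjugacy. Let $r$ be the number of cycles of $\kappa$, fixed points included. We call an integer $h$ \emph{admissible} for $I$ if
\[
p\nmid h,\qquad (h,p-1)=(i,p-1),\qquad h\geq d+r-1 .
\]
We say that $h$ \emph{occurs} for $I$ if some connected $A_d$-Galois \'etale cover of $\A^1$ has inertia group $I$ and upper jump $h/(p-1)$. Only admissible integers can occur (Remark \ref{rmk_dict}).

\begin{theorem}\label{thm_main}
Let $p$ be an odd prime, $\max(5,p)\leq d<2p$, and let $I$ be as in \eqref{eq_I}. An admissible $h$ fails to occur for $I$ if and only if one of the following holds.
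\begin{enumerate}
\item $h=d+r-1$, and either $r\geq2$ or $d\leq p+1$;
\item $(p,d,h)$ is $(5,5,8)$, $(7,7,8)$ or $(7,9,9)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_large}
Let $p$ be an odd prime, $d\geq2p$, and let $I$ be as in \eqref{eq_I}. Then every admissible $h>d+r-1$ occurs for $I$.
\end{theorem}

There are infinitely many admissible $h$, so the Riemann--Hurwitz formula gives the following.

\begin{corollary}
The IC holds for $A_d$ for every odd prime $p$ and $\max(5,p)\leq d<2p$. The genera of the $A_d$-Galois \'etale covers of $\A^1$ with inertia group $I$ are exactly the numbers
\[
1+\frac{d!}{4}\Big(\frac hp-1-\frac1{|I|}\Big),
\]
where $h$ is admissible and not excluded in Theorem \ref{thm_main}.
\end{corollary}

For $d\geq2p$ we do not decide the single value $h=d+r-1$, and we do not treat inertia groups with other wild parts.

The main difficulty is the range $h<2p$, where the covers are rigid and patching does not apply. There we use a family of differentials without residues in characteristic $0$. A positive Chern number produces a member that is $p$-adically close to the differential of a suitable function, and we prove that such a member has good reduction. Larger $h$ are reached by patching, in the tradition of Harbater, Raynaud and Pries, and by an intersection argument on an elliptic surface. The link between exact differentials and covers of $\A^1$ is studied in \cite{Za}. For $d\leq p+2$ we must also avoid some smaller Galois groups. We do this with two point covers like those in \cite{Das}, and only this step needs the classification of finite simple groups.

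Section \ref{sec_not} restates the problem for covers of degree $d$. Sections \ref{sec_eq}, \ref{sec_red} and \ref{sec_patch} construct covers by explicit equations, by reduction and by patching. Section \ref{sec_alt} identifies the Galois groups and proves the theorems.

\section{Notation and Preliminaries}\label{sec_not}

Curves are smooth, projective and connected unless stated otherwise. For an integer $m$ prime to $p$, we write $\bar m\in\{1,\dots,p-1\}$ for its residue. The \emph{group} of a cover of degree $d$ is its monodromy group in $S_d$.

\begin{definition}
A \emph{type} is a pair $(g,\mu)$, where $g\geq0$ and $\mu=(m_1,\dots,m_r)$ is a possibly empty list of positive integers prime to $p$. We put
\[
t=\sum m_i,\qquad d=p+t,\qquad n=t+r+2g-1,\qquad h=p+n .
\]
A \emph{cover of type} $(g,\mu)$ is a map $f\colon C\to\PP^1$, \'etale over $\A^1$, where $C$ has genus $g$ and the polar divisor of $f$ is $pP+\sum m_iQ_i$ with distinct points $P,Q_i$. We write $D=\sum m_iQ_i$.
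\end{definition}

For such a cover the divisor of $df$ is
\begin{equation}\label{eq_div}
(n-1)P-\sum(m_i+1)Q_i .
\end{equation}
Up to changes of coordinates, the only cover of type $(0,(m))$ is $y^p+y^{-m}$. It has $n=m$.

\begin{lemma}\label{lem_dict}
Let $f$ be a cover of type $(g,\mu)$ with group $G$. Then $p\nmid n$, and $G$ is primitive and generated by $p$-cycles. The Galois closure of $f$ has upper jump $\sigma=h/(p-1)$. Its inertia group is conjugate in $S_d$ to $\langle\tau\rangle\rtimes\langle\theta^h\kappa\rangle$, with $\kappa$ of cycle type $\mu$.
\end{lemma}

\begin{proof}
The order of an exact differential is never $-1$ modulo $p$, so $p\nmid n$. The orbits of the inertia group $I$ have lengths $p,m_1,\dots,m_r$. Hence its wild part is generated by a $p$-cycle, say $\tau$. The conjugates of $\tau$ generate $G$, since $\A^1$ has no nontrivial tame covers. A $p$-cycle cannot move a block of size at least $2$, because it would then move $2p$ points. So $G$ is primitive.

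The different exponent at $P$ is $\ord_Pd(1/f)=2p+n-1$. It equals $(p-1)(1+\sigma)$ by the conductor-discriminant formula, so $\sigma=h/(p-1)$. Let the image of $I$ in $S_p$ have order $pm$. Its tame part acts faithfully on $\langle\tau\rangle$, through the $m\sigma$-th power of a faithful character \cite[IV, Proposition 9]{Se}. Thus $m$ is the denominator of $\sigma$, which is the order of $\theta^h$.
\end{proof}

\begin{remark}\label{rmk_dict}
Up to conjugacy in $S_d$, the group \eqref{eq_I} depends only on $(i,p-1)$ and the cycle type $\mu$ of $\kappa$. Passing to the quotient by $A_{d-1}$, we see that $h$ occurs for $I$ if and only if $h$ is admissible and there is a cover of type $(g,\mu)$ with group $A_d$, where $2g=h-(d+r-1)$. For admissible $h$ this $g$ is an integer, since $\theta^i\kappa$ is even.
\end{remark}

\begin{lemma}\label{lem_zero}
Let $\omega$ be a differential on $\PP^1_k$ with a single zero and with $r\geq2$ poles, of orders $m_i+1$. If all its residues vanish, then $\sum m_i\geq p$.
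\end{lemma}

\begin{proof}
Otherwise, integrating the partial fractions gives a primitive of degree $t=\sum m_i<p$. It is tame, so its ramification index at the zero of $\omega$ is $t+r-1>t$. This is absurd.
\end{proof}

Call a primitive subgroup of $S_d$, $d\geq5$, \emph{exceptional} if it contains a $p$-cycle but does not contain $A_d$.

\begin{theorem}[{\cite[Theorem 1.2]{Jo}}]\label{thm_jones}
A primitive group containing a nontrivial cycle with at least three fixed points contains $A_d$. An exceptional group is one of the following.
\begin{enumerate}
\item For $d=p$: a subgroup of $AGL_1(p)$; $PSL_2(11)$, $M_{11}$ or $M_{23}$; or a group between $PGL_e(q)$ and $P\Gamma L_e(q)$, where $p=(q^e-1)/(q-1)$.
\item For $d=p+1$: $PSL_2(p)$ or $PGL_2(p)$; $M_{11}$, $M_{12}$ or $M_{24}$; or a subgroup of $AGL_e(2)$, where $d=2^e$.
\item For $d=p+2$: a group between $PSL_2(q)$ and $P\Gamma L_2(q)$, where $q=p+1=2^e$.
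\end{enumerate}
\end{theorem}

For cycles of prime length the first assertion is due to Jordan. We also use his results that a primitive group contains $A_d$ if it contains a $3$-cycle, or if $d\geq9$ and it contains a double transposition.

\section{Covers from Explicit Equations}\label{sec_eq}

This section is needed only for $d\leq p+2$. Let $t\in\{0,1,2\}$ and let $\nu=(\nu_1,\dots,\nu_s)$ be a partition of $p+t$ with $s\geq2$. Let $(a_0,\dots,a_b)$ be the list $\nu$ if $t=0$, and the list $(-t,\nu_1,\dots,\nu_s)$ if $t>0$. Case (1) below is due to Henrio \cite[Proposition 3.16]{He}; see also \cite{SWZ}.

\begin{lemma}\label{lem_moment}
Assume that
\begin{enumerate}
\item no proper nonempty subfamily of $\nu$ has sum divisible by $p$, or
\item $t=1$ and at least two parts of $\nu$ exceed $1$.
\end{enumerate}
Then there are distinct $\alpha_0,\dots,\alpha_b\in k$ and $c\neq0$ such that $\phi=\prod(y-\alpha_j)^{a_j}$ satisfies
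\begin{equation}\label{eq_log}
\frac{\phi'}{\phi}=\sum_j\frac{a_j}{y-\alpha_j}=\frac{c}{\prod_j(y-\alpha_j)} .
\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha_0=0$. Expanding at $\infty$, we see that \eqref{eq_log} holds for some $c$ exactly when $\sum a_j\alpha_j^i=0$ for $1\leq i\leq b-1$. These equations define a nonempty scheme $Z\subset\PP^{b-1}$. Where $c\neq0$, the $\alpha_j$ are distinct. Where $c=0$, the $a_j$ attached to any one value of the $\alpha_j$ have sum divisible by $p$. In case (1) this is impossible for a nonzero value.

In case (2) we have $b=s<p$. Suppose that $c=0$ at every point of $Z$. After reordering, each point has $\nu_1=1$ and $(\alpha_1,\dots,\alpha_s)=(0,1,\dots,1)$. So $Z$ has at most $s-2$ points, and it has length $(s-1)!$ by B\'ezout's theorem.

Work in the local ring of $Z$ at such a point, with $\alpha_s=1$. Comparing the partial fractions with denominator $y(y-\alpha_1)$ in \eqref{eq_log} gives $\alpha_1=c\,l(y)$. Here $l$ is linear, and its leading coefficient reduces to $\pm(s-1)\neq0$. Hence $c=\alpha_1=0$ in this ring, and $\sum_{j=2}^{s-1}\nu_j(\alpha_j-1)^i=0$ for $1\leq i\leq s-2$. No nonempty subsum of $\nu_2,\dots,\nu_{s-1}$ is divisible by $p$. By Vandermonde's determinant, these forms in the $\alpha_j-1$ have only the trivial common zero. So the local length is at most $(s-2)!$, a contradiction.
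\end{proof}

\begin{notation}\label{not_X}
Let $\ell$ be a common multiple of the $\nu_j$, prime to $p$. We denote by $X(\nu,\ell)$ the cover $x^\ell=\phi(y)$ of the $x$-line. It is \'etale over $\A^1$ by Abhyankar's Lemma. The order of $dx/x$ at $P$ is $h-1$, so \eqref{eq_log} gives $h=\ell b$. If $t=2$, then $\mu=(2)$ for odd $\ell$ and $\mu=(1,1)$ for even $\ell$.

The group $\widetilde G$ of $\phi$ contains an element $\gamma$ of cycle type $\nu$, and its $p$-elements generate the group of $X(\nu,\ell)$. So the latter is $A_d$ unless $\widetilde G$ is exceptional. If $\phi\in\mathbb{F}_p(y)$, the same holds with the monodromy group over $\mathbb{F}_p$ in place of $\widetilde G$.
\end{notation}

\begin{lemma}\label{lem_psl}
Let $p\geq5$. A cover of type $(g,(1))$ with $n<p$ and group $PSL_2(p)$ has $g=0$.
\end{lemma}

\begin{proof}
Since $H^2(\pi_1(\A^1),\mathbb{Z}/2)=0$, the Galois closure lifts to a connected \'etale $SL_2(p)$-cover $Z\to\A^1_x$. The equivariant maps $y=(y_1,y_2)\colon Z\to\A^2$ form a free $k[x]$-module $M$ of rank $2$. Any basis of $M$ has constant determinant. Fix a place above $\infty$, extend the degree in $x$ to it, and put $\|y\|=\max\deg y_i$.

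We may assume that the inertia group is generated by the standard unipotent matrix $\tau$ and a diagonal matrix. Then $M\otimes k((1/x))$ has a basis $(u,0)$, $(vY,v)$. Here $u,v$ lie in the maximal tame subextension, and $Y$ is an Artin--Schreier generator with $\tau Y=Y+1$ and $\deg Y=\sigma/p$. This degree is not in the value group of the tame subextension, so the basis is orthogonal. Therefore
\[
\deg\det(y,y')\leq\|y\|+\|y'\|-\sigma/p ,
\]
with equality for orthogonal bases. By lattice reduction over $k[x]$, the module $M$ has an orthogonal basis. So it contains some $y\neq0$ with $\|y\|\leq\sigma/2p$.

By irreducibility, $y_1$ and $y_2$ are independent over $\mathbb{F}_p$. Hence $\Delta=y_1y_2^p-y_2y_1^p\in k[x]$ is nonzero. Its degree is at most $(p-1)\sigma/2p=h/2p<1$, so it is constant. The span of $y_1,y_2$ is the set of roots of $T^{p^2}-a(x)T^p+cT$, where $a\in k[x]$ and $c=\Delta^{p-1}$. The function $w=y_2^{p-1}$ is fixed by the Borel subgroup. It is thus a nonconstant function on $C$ satisfying
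\[
w^p+c/w=a(f).
\]
If $a$ is a $p$-th power, then so is $w$. Taking roots, we may assume $a'\neq0$. Comparing poles gives $\dv w=\delta(Q_1-P)$, where $\delta=\deg a$. Comparing orders at $P$ in $c\,d(1/w)=a'(f)\,df$ gives $\delta-1\leq n-1-p\deg a'$. So $a'$ is constant and $\delta<p$. Hence $\delta=1$ and $g=0$.
\end{proof}

\section{Covers from Reduction modulo $p$}\label{sec_red}

In this section we construct covers of all types with $g\geq1$ and $n<p$. We use standard facts about differentials on Berkovich curves, for which see \cite{CTT,TT}.

\begin{notation}
Let $K$ be a complete algebraically closed non-archimedean field with residue field $k$. Let $(C;P,Q_1,\dots,Q_r)$ be a pointed $K$-curve of genus $g\geq1$, and let $\Gamma\subset C^{\rm an}$ be the dual graph of its stable model. For a vertex $v$, let $C_v$ be the normalized component. Its \emph{special points} are its marked points and the branches of nodes. Let $v_0$ be the vertex to which $P$ specializes.

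For $x\in\Gamma$, let $\|\cdot\|_x$ be the norm on differentials for which local generators of the dualizing sheaf have norm $1$. If $x$ has type $2$ and $|u|_x=1$, then $\|du\|_x\leq1$, with equality exactly when $d\bar u\neq0$. We write $\bar\omega_v$ for the reduction of a scalar multiple of $\omega$ having norm $1$ at $v$. Along an oriented edge $e$, the differential $\omega$ has an annular residue, and $|\res_e\omega|\leq\|\omega\|_x$ for all $x$ in the closed edge.
\end{notation}

\begin{lemma}\label{lem_min}
Suppose that the poles of $\omega$ are the $Q_i$ and that $\omega$ has no zero outside $P$. Along the edge leaving $v$ at $a\in C_v$, the function $\log\|\omega\|$ is linear with slope $-1-\ord_a\bar\omega_v$. Every vertex $v\neq v_0$ has an outgoing edge of negative slope. Consequently $\|\omega\|$ is minimal at $v_0$, and $\bar\omega_{v_0}$ has a pole at each special point other than $P$.
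\end{lemma}

\begin{proof}
The first assertion holds because $\omega$ has no zeros or poles on the annulus. If all slopes at $v\neq v_0$ were nonnegative, then $\bar\omega_v$ would have no zeros and would have a pole at every special point. This contradicts stability.
\end{proof}

\begin{proposition}\label{prop_good}
Let $(g,\mu)$ be a type with $g\geq1$ and $n<p$. Let $z$ be a local equation of $P$ on the stable model. Let $\omega=(z^{n-1}+\cdots)\,dz$ have divisor \eqref{eq_div} and no residues. Suppose that there are $c\in K$ and $f=z^{-p}+\cdots\in H^0(C,\cO(pP+D))$ with
\begin{equation}\label{eq_small}
\|\omega\|_x\,\|df-c\,\omega\|_x<1\qquad\text{for all }x\in\Gamma .
\end{equation}
Then there is a cover of type $(g,\mu)$ over $k$.
\end{proposition}

\begin{proof}
Put $C_0=C_{v_0}$ and $\bar\omega=\bar\omega_{v_0}$. We have $\|\omega\|_{v_0}=1$. By Lemma \ref{lem_min} and \eqref{eq_small}, $\|df-c\omega\|<1$ on $\Gamma$.

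After subtracting a constant, write $f=\lambda u$, where $|u|_{v_0}=1$ and $\bar u\in k(C_0)$ is nonconstant. The leading coefficient of $f$ shows that $|\lambda|\geq1$. Let $e\geq0$ be the pole order of $\bar u$ at $P$. For a general unit $a\in K$, the function $u-a$ has $p-e$ zeros in the residue disc of $P$ and at least $\deg\bar u$ zeros outside it. Therefore
\begin{equation}\label{eq_deg}
e\leq p,\qquad \deg\bar u\leq t+e .
\end{equation}
Note that $t<n<p$.

\emph{Step 1: $\bar u$ is separable.} Suppose not. By \eqref{eq_deg}, $\bar u$ is purely inseparable of degree $p$, the curve $C_0$ is rational, and $e=p$. Then $|\lambda|=1$, and we may take $u=f$.

By stability $\bar\omega$ has at least two poles, and their orders add up to $n+1\leq p$. By Lemma \ref{lem_zero} it has a nonzero residue, necessarily at a node. So the subgraph of edges on which the residue of $\omega$ has absolute value at least $1$ contains an edge at $v_0$. The residues along the edges leaving any vertex add up to $0$, so this subgraph has no separating edge. Hence it contains a simple closed path $L$ through $v_0$.

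The residue of $df$ along any edge vanishes. For $x\in L$ we therefore have
\[
|c|\leq\|df-c\omega\|_x<\|\omega\|_x^{-1},
\]
and so $\|df\|_x<1$.

The path $L$ leaves and re-enters $v_0$ at two different points of $C_0$, and $\bar f$ takes different values there. So the connected set $f(L\setminus\{v_0\})$ meets two components of the complement of the Gauss point. Thus some $x\in L\setminus\{v_0\}$ maps to the Gauss point. As $\|df\|_x<1$, the reduction of $f$ at $x$ is inseparable. The local degrees of $f$ at $x$ and at $v_0$ are then both at least $p$. This contradicts $\deg f\leq p+t<2p$.

\emph{Step 2: the reduction is smooth.} Now $\|df\|_{v_0}=|\lambda|\geq1$, so $d\bar u$ is a nonzero multiple of $\bar\omega$. In particular $e\in\{0,p\}$. If $e=0$, then $\bar u$ has ramification index $n>t$ at $P$, contradicting \eqref{eq_deg}. So $e=p$.

The other poles of $\bar u$ have total degree $t_0\leq t$, so they are tame. By Lemma \ref{lem_min} they are exactly the special points of $C_0$ other than $P$. Let $r_0$ be their number and let $g_0$ be the genus of $C_0$. The degree of $d\bar u$ gives
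\[
2g_0-1+r_0=n-t_0\geq2g-1+r .
\]
The left side is the degree of the ample log dualizing sheaf on $C_0$, and the right side is its total degree. So the special fibre is irreducible. A loop in $\Gamma$ would have slope $0$ and would give a simple pole of $d\bar u$, which is impossible. Hence the special fibre is smooth, $d\bar u$ has divisor \eqref{eq_div}, and $\bar u$ is the required cover.
\end{proof}

For a stable pointed curve $(\pi\colon\mathcal{C}\to Y;P,Q_1,\dots,Q_r)$ with relative dualizing sheaf $\cK$, put
\[
\psi=P^*\cK,\qquad E_j=\pi_*\cK^{\otimes2}\big(jP+\textstyle\sum Q_i\big)\quad(j\geq1).
\]
The $E_j$ are vector bundles that commute with base change, and $E_{j+1}/E_j=\psi^{1-j}$. The next lemma collects results of Keel and Koll\'ar \cite{Ke,Ko}.

\begin{lemma}\label{lem_nef}
Let $Y$ be an integral projective variety in characteristic $0$. Then $\psi$ and $E_{b+1}\otimes\psi^{b-1}$ are nef for all $b\geq1$. If the general fibre is smooth and the moduli map is generically finite, then $c_1(\psi)^{\dim Y}>0$.
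\end{lemma}

\begin{proof}
By \cite[Theorem 0.4]{Ke}, the log dualizing sheaf of the universal stable pointed curve is nef, and it is big on each subvariety not contained in the boundary. This gives the assertions on $\psi$; on $\overline{M}_{1,1}$ they are clear. It also shows that $\mathcal{L}=\cK(P+\sum Q_i)$ is nef.

Extensions of nef bundles are nef, so it remains to treat $E_1$. We may assume that $Y$ is a smooth curve. Suppose that $E_1$ has a quotient line bundle $B^{-1}$ of negative degree. The surface $\mathcal{C}$ is semi log canonical and $\mathcal{L}\otimes\pi^*B$ is ample. Kodaira vanishing for such surfaces \cite{Fu} gives $H^1(Y,E_1\otimes B\otimes\Omega^1_Y)=0$. But this group surjects onto $H^1(Y,\Omega^1_Y)\neq0$.
\end{proof}

\begin{theorem}\label{thm_rigid}
For every type with $g\geq1$ and $n<p$ there is a cover of that type.
\end{theorem}

\begin{proof}
\emph{Step 1: a family of differentials.} Over $\mathbb{C}$ there is a differential with divisor \eqref{eq_div} and no residues (see \cite{GT}). To obtain one, start with $dx/y$ on $y^2=x^{2g+1}+1$ and $P=\infty$. For each $m_i$, cut the flat surface along a saddle connection from $P$ to $P$. Cut $(\PP^1,d(w^{m_i}))$ along a segment from $0$ with the same period, and glue the two slits crosswise.

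The differentials with no residues and with poles bounded by $\sum(m_i+1)Q_i$ form a bundle of rank $g+t$ on $\mathcal{M}_{g,r+1}$. In its projectivization, \eqref{eq_div} is cut out by $n-1$ equations. So in characteristic $0$ the pointed curves carrying such an $\omega$ form a nonempty locus of dimension at least
\[
(3g-2+r)+(g+t-1)-(n-1)=2g-1 .
\]

Choose a subvariety of this locus of dimension $2g-1$. Lift it to a projective scheme that is finite and surjective over $\overline{\mathcal{M}}_{g,r+1}$, and take the closure over the Witt vectors $W(k)$. We obtain an integral flat projective $W(k)$-scheme $\cY$ of relative dimension $2g-1$, carrying a stable pointed curve. Over a dense open subset $U$ of the generic fibre $Y$, the curves are smooth and carry $\omega$, which is unique up to a scalar.

\emph{Step 2: a vector bundle.} Put $b=p-n\geq1$ and $E=E_{b+1}$. At a point of $U$, the map $q\mapsto q/\omega$ identifies the fibre of $E$ with $H^0(\Omega^1_C(pP-D))$, which has dimension $g-1+p-t$. These differentials have no residues, so they have classes in $H^1_{dR}(C)$.

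The exact ones are the $du$ vanishing on $D$, with $u\in H^0(\cO((p-1)P))$. The $t$ conditions are independent, because $p-1-t-r\geq2g-1$. So the exact ones form a space of dimension $p-g-1-t$, and $E$ surjects onto $H^1_{dR}(C)$. Moreover $[\omega]\neq0$, since a primitive of $\omega$ would have degree $t$ and ramification index $n>t$ at $P$.

Thus $\cH=H^1_{dR}/\langle[\omega]\rangle$ is a quotient bundle of $E|_U$ of rank $2g-1$. Replace $\cY$ by the normalized closure of $U$ in the Grassmann bundle of $E$. Then $\cH$ extends to a quotient bundle $E/N$ on $\cY$.

By Lemma \ref{lem_nef}, $\cH\otimes\psi^{b-1}$ is nef on $Y$. Chern classes of nef bundles have nonnegative degree on subvarieties \cite[Theorem 8.2.1]{La}, and hence against powers of a nef divisor. Therefore
\[
\int_Yc_{2g-1}(\cH\otimes\psi^b)=\sum_j\int_Yc_j(\cH\otimes\psi^{b-1})\,c_1(\psi)^{2g-1-j}\geq\int_Yc_1(\psi)^{2g-1}>0 .
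\]
By flatness this Chern number is the same on the special fibre $\cY_k$. So every section of $\cH\otimes\psi^b$ over $\cY_k$ has a zero.

\emph{Step 3: a section modulo $p$.} For a local section $\eta$ of $\pi_*\cK((b+1)P)$, put
\[
q_\eta=\omega\,d(\eta/\omega).
\]
This is linear in $\eta$ and independent of the scaling of $\omega$. Over $U$ it is a section of $E_{b+2}$. It is regular at each codimension one point of $\cY$: along any component of the fibre we can rescale $\omega$ to a generic generator of $\cK$, and then the formula is visibly regular. Since $\cY$ is normal, $q_\eta$ is a section of $E_{b+2}$ wherever $\eta$ is defined.

The function $\eta/\omega$ has a pole of order at most $p$ at $P$. So the coefficient of $z^{-b-2}dz^2$ in $q_\eta$ is $-p$ times the coefficient of $z^{-b-1}dz$ in $\eta$. Hence $q_\eta$ lies in $E$ over $\cY_k$. If $\eta\in\pi_*\cK(bP)$, then $q_\eta$ lies in $E$ over $\cY$, and it lies in $N$ because $q_\eta/\omega$ is exact. As $b\geq1$, we have $\pi_*\cK((b+1)P)/\pi_*\cK(bP)=\psi^{-b}$. So $\eta\mapsto q_\eta$ induces a map $\psi^{-b}\to\cH$ over $\cY_k$. By Step 2 it vanishes at some $y\in\cY(k)$.

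\emph{Step 4: conclusion.} Let $K$ be the completed algebraic closure of $W(k)[1/p]$. Choose an $\cO_K$-point of $\cY$ through $y$ whose generic point lies in $U$. Choose $\eta=(z^{-b-1}+\cdots)\,dz$ and normalize $\omega=(z^{n-1}+\cdots)\,dz$. By the choice of $y$, there is an integral section $q'$ of $N$ such that $q_\eta-q'$ reduces to zero.

By the definition of $N$ we have $q'/\omega=du+c\omega$, with $c\in K$ and $u\in H^0(\cO((p-1)P+D))$. Put $f=\eta/\omega-u=z^{-p}+\cdots$. Then $\omega\,(df-c\omega)=q_\eta-q'$, so \eqref{eq_small} holds. Now apply Proposition \ref{prop_good}.
\end{proof}

\section{Covers from Patching}\label{sec_patch}

In this section we remove the restriction $n<p$.

\begin{proposition}\label{prop_glue}
Let $B$ be a $k$-curve of genus $g_B\leq1$ with an exact differential $\omega$ of divisor
\[
(n-1)P-\sum_i(m_i+1)Q_i-\sum_j(n_j+1)N_j ,
\]
where the points are distinct and $m_i,n_j\geq1$. Suppose that some $u\in H^0(\cO(P+\sum\lfloor m_i/p\rfloor Q_i))$ has a pole at $P$ and is unramified at every $N_j$. For each $j$ let $f_j\colon C_j\to\PP^1$ be a cover of a type $(g_j,\mu_j)$ with invariant $n_j$.

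Then there is a cover of genus $g_B+\sum g_j$ whose list $\mu$ consists of the $m_i$ and the entries of all the $\mu_j$. For each $j$, its group has a subgroup that acts on one of its orbits as the group of $f_j$.
\end{proposition}

\begin{proof}
Put $s_j=u-u(N_j)$. Since $H^1(B,\cO(P))=0$, we can write $\omega=d\Phi$, with the poles of $\Phi$ bounded by $pP+\sum m_iQ_i+\sum n_jN_j$. Write $\Phi=c_js_j^{-n_j}+\cdots$ at $N_j$. For the same reason there are functions $u_{jl}$ with polar part $s_j^{-l}$ at $N_j$, at most a simple pole at $P$, and no other poles.

At the wild pole $P_j$ of $f_j$ there is a formal parameter $z$ with $f_j=A_j(z)^p+z^{n_j}$. By Hensel's lemma we may take $A_j$ to be a Laurent polynomial. After translating $f_j$, we have $A_j=a_jz^{-1}+\sum_{l\geq1}a_{jl}z^l$.

Work over the completed algebraic closure $K$ of $k((\epsilon))$. Choose $\lambda_j$ with $a_j^{n_j}\lambda_j^{p+n_j}=c_j\epsilon$, and put $\delta=\max|\lambda_j|<1$. Define
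\[
F=\Big(u+\sum_{j,l}a_{jl}\,a_j^l\,\lambda_j^{l+1}u_{jl}\Big)^p+\epsilon\,\Phi .
\]
Then $dF=\epsilon\omega$, and $F$ has poles of orders $p$ at $P$ and $m_i$ at $Q_i$.

Near $N_j$ use the coordinate $z=a_j\lambda_j/s_j$. Expanding in $s_j$, we find a constant $x_j$, reducing to $u(N_j)^p$, such that
\[
\big|\lambda_j^{-p}(F-x_j)-A_j(z)^p-z^{n_j}\big|\leq\delta/|z|\qquad(\delta<|z|<1).
\]
The derivative of $A_j(z)^p+z^{n_j}$ is $n_jz^{n_j-1}$. So for $\rho$ close to $1$, Newton's method gives an automorphism of the annulus $\rho<|z|<1$ that preserves $|z|$ and carries $x_j+\lambda_j^pf_j$ to $F$.

Remove the discs $|s_j|\leq|\lambda_j|$ around the $N_j$ from $B_K$. Remove the disc $|z|\leq\rho$ around $P_j$ from each $C_{j,K}$. Glue what remains by these automorphisms. The result is a smooth proper analytic curve, hence an algebraic one. The functions $F$ and $x_j+\lambda_j^pf_j$ glue to a cover of the stated type.

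The affinoid $\{|f_j|\leq1\}$ is a component of the preimage of the disc $|x-x_j|\leq|\lambda_j|^p$. Its monodromy group over this disc is the group of $f_j$, which gives the assertion on groups. Finally, spread out the Galois closure over a $k$-variety and specialize at a general point. This preserves the type and the group.
\end{proof}

Call the types $(0,(m))$ and $(1,\emptyset)$ \emph{elementary}. Covers of these types exist, the second by Theorem \ref{thm_rigid}. For any type put
\[
n^\flat=\sum(\bar m_i+1)+2g-1\equiv n\pmod p .
\]

\begin{lemma}\label{lem_peel}
Suppose that $g\geq1$, $p\nmid n$ and $n^\flat>p$. Then $(g,\mu)$ is obtained by Proposition \ref{prop_glue}, with $B=\PP^1$, from some elementary types and one type $(g_0,\mu_0)$ with $g_0\geq1$, $n_0<n$ and $p\nmid n_0$.
\end{lemma}

\begin{proof}
Put $\beta=\bar n$. List the types $(0,(m_i))$ and $g-1$ copies of $(1,\emptyset)$ so that their invariants satisfy $\bar n_1\geq\bar n_2\geq\cdots$. The sum of all these residues is at least $(n^\flat-1)/2\geq(p+\beta-1)/2\geq\beta$. Let $s$ be minimal with $T=\bar n_1+\dots+\bar n_s\geq\beta$. Let $(g_0,\mu_0)$ be what remains of $(g,\mu)$ after removing these $s$ types. Put
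\[
\alpha=T+s-\beta,\qquad\alpha'=p-\bar n_s,\qquad T'=T-\bar n_s+p-\beta .
\]
Then $T'<p$ by minimality, $\alpha+\alpha'=T'+s$, and $\alpha\geq s$. Also $\alpha'\geq s$, because for $s\geq2$ we have $\bar n_s+s-2\leq T-\bar n_s\leq p-2$. Hence $0<\alpha<p$, and $n_0\equiv-\alpha$ is prime to $p$.

Join two vertices on the sphere by $s$ edges. Attach $\alpha-s$ leaves to the first and $\alpha'-s$ leaves to the second. Distribute these $T'-s$ leaves so that the faces of the resulting dessin have degrees $\bar n_1,\dots,\bar n_{s-1},p-\beta$. The associated Belyi map has degree $T'<p$, so by Grothendieck's specialization theorem it exists over $k$. Placing its last pole at $\infty$, we find distinct $b_j\in k$ such that
\[
(w-b_0)^{\alpha-1}(w-b_s)^{\alpha'-1}\prod_{0<j<s}(w-b_j)^{-\bar n_j-1}\,dw
\]
is exact. Multiplying by a $p$-th power, we see that $\prod_{j=0}^s(w-b_j)^{-n_j-1}dw$ is exact. Take $u=w$.
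\end{proof}

There remains the case $n^\flat<p<n$, which arises only for $d>2p$.

\begin{lemma}\label{lem_ell}
Let $e_0,\dots,e_s\geq2$ be integers with sum $p$. Let $c_0,\dots,c_s$ be integers with sum $1$, at least one of them negative. Then some curve of genus $1$ has distinct points $Q_i$ and an exact differential with divisor $\sum(pc_i-e_i)Q_i$.
\end{lemma}

\begin{proof}
Consider the locus in $\mathcal{M}_{1,s+2}$ of the $(C;R,Q_0,\dots,Q_s)$ carrying an exact differential $\omega$ with divisor $pR-\sum e_iQ_i$. It is nonempty. Indeed, the type $(1,(e_i-1)_i)$ has $n=n^\flat=p+1$, so Lemma \ref{lem_peel} and Theorem \ref{thm_rigid} apply.

The linear equivalence is one condition. The Cartier operator sends $\omega$ into the $s$-dimensional space $H^0(\Omega^1(\sum Q_i-R))$, so exactness is $s$ further conditions. Hence the locus has positive dimension. Choose a nonconstant stable family over a projective curve $T$ that lies generically in the locus.

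We describe its fibres using Lemma \ref{lem_min}, with $R$ in the role of $P$. Each $\bar\omega_v$ is exact, so no edge has slope $0$. Suppose that $C_v$ is rational and that $\bar\omega_v$ has poles at all special points but one. By Lemma \ref{lem_zero} the pole orders add up to at least $p+2$, and equality forces exactly two poles.

Let $\Lambda$ be the set of vertices where $\|\omega\|$ is larger than at $v$. The remaining components form a connected curve, of arithmetic genus $g'$ say. Add the degrees of $\bar\omega_w$ over $w\in\Lambda$. This shows that the pole orders at the lower ends of the edges leaving $\Lambda$ add up to $\sum_{Q_i\in\Lambda}e_i+2-2g'$. So the pole orders on $C_v$ add up to at most $p+2$. Equality forces $g'=0$, and it forces all these edges and all $Q_i$ outside $\Lambda$ to be attached to $v$. By stability, $v=v_0$.

Thus each rational component other than $C_{v_0}$ has at least two descending edges. So every vertex other than $v_0$ contributes at least $1$ to the genus. A singular fibre therefore has two components, and $C_{v_0}$ is rational with three special points.

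Forget $R$ and stabilize. We get a surface $\mathcal{E}\to T$ with irreducible fibres and disjoint sections $Q_i$ in the smooth locus. The section $R$ passes through the node of every singular fibre. Let $\chi$ be the degree of the Hodge bundle. If $\chi=0$, then $T$ maps to the affine variety $M_{1,s+1}$. The curve and the $Q_i$ are then constant, and so is $R$, a contradiction. Hence $\chi>0$.

Let $S$ be the section in the smooth locus with $S\sim\sum c_iQ_i$ on the fibres. Numerically, $S-\sum c_iQ_i$ and $pR-\sum e_iQ_i$ are multiples of a fibre. Using $S^2=Q_i^2=-\chi$, we find
\[
p\,(R\cdot S-R\cdot Q_j)=\chi\Big(e_j-\sum e_ic_i+\frac p2\big(\textstyle\sum c_i^2-1\big)\Big).
\]
Choose $j$ with $c_j>0$, and let $-A<0$ be the sum of the negative $c_i$. Then $\sum c_i^2\geq2A+1$ and $\sum e_ic_i-e_j<pA$. Hence $R\cdot S>0$. So $R$ and $S$ meet, necessarily in a smooth fibre. On that fibre $R\sim\sum c_iQ_i$. Multiplying the specialization of $\omega$ by a $p$-th power gives the required differential.
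\end{proof}

\begin{theorem}\label{thm_exist}
For every type with $g\geq1$ and $p\nmid n$ there is a cover of that type.
\end{theorem}

\begin{proof}
By Theorem \ref{thm_rigid}, Lemma \ref{lem_peel} and induction on $n$, we may assume that $n^\flat<p<n$. Write $m_i=\bar m_i+pa_i$ and $A=\sum a_i\geq1$.

Suppose first that $g=1$ or $A\geq2$. Apply Lemma \ref{lem_ell} to the following pairs $(e,c)$: the pair $(p+1-n^\flat,A+1)$, the pairs $(\bar m_i+1,-a_i)$, and $g-1$ copies of $(2,0)$. We get a curve of genus $1$ with an exact differential of divisor
\[
(n-1)P-\sum(m_i+1)Q_i-2N_1-\dots-2N_{g-1}.
\]
The divisor $P+\sum a_iQ_i$ is base point free, and it is very ample if $A\geq2$. So a general section $u$ satisfies the hypothesis of Proposition \ref{prop_glue}. Attach a cover of type $(1,\emptyset)$ at each $N_j$.

Now let $A=1$ and $g\geq2$, say with $a_1=1$. Put $m=n^\flat-2g+4<p$. Lemma \ref{lem_ell} gives a curve $C_*$ of genus $1$ with an exact differential of divisor
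\[
(m-1)R_1+(p-2)R_2-\sum(m_i+1)Q_i .
\]
Since $H^1(\cO(Q_1))=0$, it has a primitive $f_*$ with polar divisor $D$. This map is tame, with indices $m$ at $R_1$ and $p-1$ at $R_2$. A tame cover with two branch points is rational, so $f_*(R_1)\neq f_*(R_2)$.

Carry out the construction of Proposition \ref{prop_glue} over $K$, with $B=\PP^1$, $u=w$ and $\omega=w^{-n^\flat-1}(w-1)^{-p}dw$. Use covers of the types $(g-2,(m))$ and $(0,(p-1))$, whose invariants are $n^\flat$ and $p-1$. We get a cover $f\colon C\to\PP^1_K$ of genus $g-2$ and constants $x_1,x_2$ with $|x_1-x_2|=1$. Each tame pole of $f$ has a neighbourhood $|y|>\rho_j$, with $\rho_j<1$, on which $f=x_1+y^m$ or $f=x_2+y^{p-1}$ respectively.

After an affine change we have $f_*(R_j)=x_j$. Then $f_*$ has the same two forms on the residue discs $|y|<1$ of $R_1$ and $R_2$. Remove the discs $|y|\geq1$ from $C$ and the discs $|y|\leq\rho_j$ from $C_{*,K}$, and glue along the two annuli. The result is a cover of type $(g,\mu)$, which we specialize to $k$.
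\end{proof}

\section{Upper jumps for the Alternating groups}\label{sec_alt}

For $d\geq p+3$, and also for $p=3$ and $d=5$, every cover of type $(g,\mu)$ has group $A_d$ by Lemma \ref{lem_dict} and Jordan's theorems. In the next four propositions we assume $p\geq5$ and $d\leq p+2$. We call a type \emph{alternating} if some cover of that type has group $A_d$, and we use Notation \ref{not_X}.

Involutions in the exceptional Mathieu groups have $3$ fixed points in degree $11$, $0$ or $4$ in degree $12$, $7$ in degree $23$, and $0$ or $8$ in degree $24$. In degree $11$ the group $PSL_2(11)$ lies in $M_{11}$.

\begin{proposition}\label{prop_p}
Let $1\leq g\leq(p-1)/2$. The type $(g,\emptyset)$ is alternating if and only if $(p,g)\neq(5,2),(7,1)$.
\end{proposition}

\begin{proof}
Here $h=p-1+2g$. The cover $X_1=X((2^{(p-1)/2-g},1^{2g+1}),2)$ has this type. If $4\mid h$ and $g\geq3$, then so does
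\[
X_2=X\big((4^{(p+3-2g)/4},2^{g-3},1^3),4\big).
\]
If $g=(p-1)/2\geq3$, then $X_2$ has group $A_p$. Indeed, $\gamma$ is a $4$-cycle for $p=7$, and $\gamma^2$ is a double transposition for $p\geq11$.

Now let $g<(p-1)/2$, so that $1<\sigma<2$, and suppose that the type is not alternating. For $X_1$, the element $\gamma$ is an involution with $2g+1\geq3$ fixed points. So $\widetilde G\not\subset AGL_1(p)$.

Suppose that $\widetilde G$ is a projective group, and write $[a]=(q^a-1)/(q-1)$. As $p=[e]$ is prime, so is $e$. A Sylow $p$-normalizer in $PSL_e(q)$ has order $ep$, so $e$ is the denominator of $\sigma$. If $e=2$, then $q\geq16$ and $2g+1=q/2+1$. This is impossible, because involutions fix at most $\sqrt q+1$ points. So $e$ is odd. Primality of $[e]$ then shows that $q$ is not a square and that $e\nmid q-1$. Hence $PSL_e(q)$ has odd index in $\widetilde G$. For odd $q$ an involution fixes $[a]+[e-a]\equiv2\pmod q$ points, where $0<a<e$. For even $q$ it fixes $[a]$ points, where $e/2\leq a<e$.

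In both the projective and the Mathieu cases, $\widetilde G\subset A_p$. So $\gamma$ is even, which means that $4\mid h$. If $g\geq3$, then $X_2$ gives an exceptional group with an involution $\gamma^2$ fixing $2g-3\geq3$ points. For $p=11,23$ there are no projective groups, and all involutions in the Mathieu groups fix equally many points. For other $p$, both groups are projective with the same $e$, and hence the same $q$. But the numbers of fixed points listed above never differ by $4$.

So $g\leq2$, and the same list leaves only $(p,g)=(7,1),(11,1),(13,2)$. For $(11,1)$ use $X((4,4,2,1),4)$, whose $\gamma$ is odd of order $4$.

For $(13,2)$ use $\ell=8$ and $\phi=y^8(y-1)^4(y+4)$, which has $\phi'=7y^7(y-1)^3$. The discriminant of $\phi-T$ is $7^{13}T^{10}$, a non-square in $\mathbb{F}_{13}(T)$. So the monodromy group over $\mathbb{F}_{13}$ contains an odd permutation and an element of order $8$. It is not exceptional.

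It remains to confirm the two exceptions. For $(5,2)$, the point $P$ is a Weierstrass point. So $C$ is $y^2=B(x)$ with $\deg B=5$, and $f=cy+A(x)$ with $\deg A\leq2$. Since $df$ is a multiple of $dx/y$, both $A$ and $B'$ are constant. Then $f$ is an Artin--Schreier cover.

For $(7,1)$, the differential $df$ is regular and exact. So $C$ is the unique supersingular elliptic curve in characteristic $7$, and $f$ is unique up to changes of coordinates. The cover $y^7+y^{-1}$ has group $PSL_2(7)$ \cite[Section 11]{Ab92} and $h=8$. A quotient of degree $7$ of its Galois closure has type $(1,\emptyset)$. So $f$ has group $PSL_2(7)$.
\end{proof}

\begin{proposition}\label{prop_p1}
For $1\leq g\leq(p-3)/2$, the type $(g,(1))$ is alternating.
\end{proposition}

\begin{proof}
Here $h=d+2g$. Lemma \ref{lem_psl} excludes $PSL_2(p)$ and $PGL_2(p)$ throughout. The cover $X((2^{d/2-g},1^{2g}),2)$ has this type, and its $\gamma$ is an involution with $2g$ fixed points. If $\widetilde G$ is exceptional, we are in one of three cases.

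If $\widetilde G\subset AGL_e(2)$, then $e\geq3$ and $2g=2^a$ with $e/2\leq a<e$. So $g\geq2$ and $2g\mid d$. For $X(((2g)^{d/2g-1},g,g),2g)$ the element $\gamma$ is odd, whereas $AGL_e(2)\subset A_d$.

If $(p,g)=(23,4)$, use $X((16,8),16)$. The group $M_{24}$ has no element of order $16$.

If $(p,g)=(11,2)$, use $\ell=4$ and $\phi=A^4B^2/y$, where $A=y^2-3y+6$ and $B=y^2+6y+15$. One checks that $\phi'/\phi=9/(yAB)$. The discriminant of $A^4B^2-Ty$ is $9^{12}T^8/90$, a non-square in $\mathbb{F}_{11}(T)$. So the monodromy group over $\mathbb{F}_{11}$ is not a Mathieu group.
\end{proof}

\begin{proposition}\label{prop_p2}
Let $d=p+2$ and $n<p$, and suppose that a cover of type $(g,\mu)$ exists. Then the type is alternating, unless $p=7$ and $(g,\mu)=(0,(2))$.
\end{proposition}

\begin{proof}
Suppose that the given cover has exceptional group. This group is $PSL_2(2^e)$, where $p=2^e-1$ and $e$ is an odd prime. In particular $p\equiv7\pmod{12}$. The normalizer of $\langle\tau\rangle$ is dihedral of order $2p$, and its involutions exchange the two fixed points of $\tau$. Since $1<\sigma<5/2$, either $\mu=(1,1)$ and $\sigma=2$, or $\mu=(2)$ and $\sigma=3/2$.

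In the first case use $X((p-1,3),p-1)$. Its $\gamma^{(p-1)/2}$ is an involution with three fixed points, while involutions of $P\Gamma L_2(2^e)$ have one.

In the second case, $p=7$ gives $g=0$. For $p>7$ use $X((9^{(p+5)/12},3^{(p-7)/12}),9)$. Its $\gamma^3$ has order $3$ and at least six fixed points. As $e\neq3$, elements of order $3$ in $P\Gamma L_2(2^e)$ lie in $PSL_2(2^e)$ and fix at most two points.
\end{proof}

\begin{proposition}\label{prop_high}
If $d\leq p+2$, $n>p$ and $p\nmid n$, then $(g,\mu)$ is alternating.
\end{proposition}

\begin{proof}
Here $g\geq2$ and $n^\flat=n$. We use Lemma \ref{lem_peel} and induction on $n$. Let $G$ be the group of the patched cover. Suppose that one piece has an Alternating group. Then a subgroup $H\subset G$ acts as that group on an orbit which misses at most two points. So $[H,H]$ contains a $3$-cycle, and $G=A_d$.

By induction and Propositions \ref{prop_p}--\ref{prop_p2}, the type $(g_0,\mu_0)$ is alternating except in two cases.

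Let $p=5$ and $(g_0,\mu_0)=(2,\emptyset)$. If $g\geq3$, one piece has the alternating type $(1,\emptyset)$. If $g=2$, then $n>5$ forces $d=7$, where there is no exceptional group.

Let $p=7$ and $(g_0,\mu_0)=(1,\emptyset)$. Then $PSL_2(7)$ is a subquotient of $G$, which excludes $PSL_2(8)$ when $d=9$. If $d\leq8$, all the elementary pieces have invariant $1$. Their number is then $s=\bar n$, and $n=2s+1$. This forces $n=13$ and $h=20$. Pull back an $A_d$-cover with $h=10$, given by Proposition \ref{prop_p} or \ref{prop_p1}, along $x\mapsto x^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_large}]
Let $h$ be admissible, and let $(g,\mu)$ be the type given by Remark \ref{rmk_dict}.

If $h>d+r-1$, then $g\geq1$, and a cover of this type exists by Theorem \ref{thm_exist}. By the first paragraph of this section and Propositions \ref{prop_p}--\ref{prop_high}, it can be chosen with group $A_d$, except precisely when $(p,d,h)$ is $(5,5,8)$ or $(7,7,8)$. In particular, Theorem \ref{thm_large} holds.

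Now let $h=d+r-1$ and $d<2p$, so that $g=0$. If $r\geq2$, there is no cover, by Lemma \ref{lem_zero}. If $r=0$, then $f$ is a polynomial of degree $p$ with constant derivative, and its group is cyclic. If $r=1$, the only cover is $y^p+y^{-t}$. Its group is $PSL_2(p)$ for $t=1$ and $PSL_2(8)$ for $(p,t)=(7,2)$, by \cite[Section 11]{Ab92}. In all other cases it is $A_d$, by Proposition \ref{prop_p2} and Jordan's theorems.
\end{proof}

\end{document}
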